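# A short proof of stability for transversal Hamilton cycles and paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Staden described the approximate structure of collections of $n$ graphs on $n$ vertices that have minimum degree close to $n/2$ and no transversal Hamilton cycle. Their proof uses a regularity lemma and a blow-up lemma for graph collections. We give a short proof of their theorem, and of its analogue for paths, that quotes only the inequalities of Chernoff and Azuma. The proof also shows that the edit distance is at most linear in the degree deficit, which is best possible.

## 1. Introduction

Let $\mathbf G=(G_1,\dots,G_m)$ be a collection of graphs on a common set $V$ of $n$ vertices. We call the indices *colours* and write $\delta(\mathbf G)=\min_c\delta(G_c)$. A Hamilton cycle (for $m=n$) or Hamilton path (for $m=n-1$) is *transversal* if its edges can be listed as $e_1,\dots,e_m$ with $e_c\in E(G_c)$. Joos and Kim [9] proved that if $m=n\ge3$ and $\delta(\mathbf G)\ge n/2$, then there is a transversal Hamilton cycle.

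The corresponding stability theorem involves two kinds of collection.

- $\mathbf H_a^b$ is defined on a partition of $V$ into two parts whose sizes differ by at most one. It consists, in any order, of $a$ copies of the union of the cliques on the two parts and $b$ copies of the complete bipartite graph between them.
- A collection is *half-split* if there is a set of $\lfloor n/2\rfloor+1$ vertices which, in every graph, is independent and completely joined to its complement.

Two collections are *$\kappa$-close* if one can be obtained from the other by adding and deleting at most $\kappa n^3$ edges in total.

**Theorem 1 (Cheng and Staden [2]).** *For every $\kappa>0$ there are $\mu>0$ and $n_0$ such that the following holds whenever $n\ge n_0$ and $\delta(\mathbf G)\ge(\frac12-\mu)n$.*

1. *If $m=n$ and there is no transversal Hamilton cycle, then $\mathbf G$ is $\kappa$-close to a half-split collection or to some $\mathbf H_a^b$ with $a\ge1$ and $b=n-a$ odd.*
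2. *If $m=n-1$ and there is no transversal Hamilton path, then $\mathbf G$ is $\kappa$-close to a half-split collection or to $\mathbf H_{n-1}^0$.*

### Previous work

The proof in [2] uses the regularity lemma for graph collections and the transversal blow-up lemma, both from [3]. It also needs a stability result for rainbow matchings, two absorber constructions, and an analysis of several extremal cases.

Independently, Anastos and Chakraborti [1] used iterative absorption to prove a slightly weaker structural statement, together with strong robustness and counting results. Cheng, Sun, Wang and Wei [4] determined, for large $n$, all collections with $\delta(\mathbf G)\ge n/2-1$ and no transversal Hamilton cycle. Their proof builds on [2] and on the blow-up lemma. We know of no other proof of Theorem 1.

### What is new

Write $N_c(v)$ for the neighbourhood of $v$ in $G_c$, and $e_c(X,Y)$ for the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(G_c)$. We give a short, self-contained proof of the following.

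**Theorem 2.** *There are absolute constants $C,\mu_0>0$ with the following property. Let $0<\mu\le\mu_0$ and $n\ge C\mu^{-12}$. Suppose that $\mathbf G=(G_1,\dots,G_n)$ has $\delta(\mathbf G)\ge(\frac12-\mu)n$ and no transversal Hamilton cycle. Then there is a partition $V=S\cup T$ with $|S|,|T|\le(\frac12+3\mu)n$ such that one of the following holds.*

- **(a)** $\sum_c e_c(T,T)\le C\mu n^3$.
- **(b)** $\sum_c e_c(S,T)\le C\mu n^3$.
- **(c)** *An odd number of the graphs have all their edges between $S$ and $T$, and the others have no edge between $S$ and $T$.*

Both parts of Theorem 1 follow in a few lines (Section 5), with $\mu$ linear in $\kappa$ and $n_0$ polynomial in $1/\kappa$. The linear dependence is optimal. Also, the parity obstruction in (c) is exact, with no error term.

### Method and credit

We give each vertex its own colour and let it send arcs to its neighbours in that colour. A directed Hamilton cycle in the resulting digraph is a transversal Hamilton cycle. For a random assignment of colours, all in- and out-degrees are at least about $n/2$. Since the digraph is not Hamiltonian, about half of its vertices must then have almost the same out-neighbourhood. This neighbourhood and its complement form the partition. If (a) and (b) both fail, we exchange colours between vertices to balance the digraph, and only parity can stop us.

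The random digraph is due to Ferber, Han and Mao [7], who used it above the Dirac threshold in random graphs. A related digraph appears in [9]. Describing an obstruction by the neighbourhoods of very few vertices, so that a union bound applies, is an idea of Häggkvist and Thomason [8]; see also [6].

Lemma 3 below could be deduced from the robust expander theorem of Kühn, Osthus and Treglown [10], which has regularity-free proofs [11, 6]. We prove it directly, using a simple form of the absorbing idea of Rödl, Ruciński and Szemerédi [13]. The relinking of segments in Lemma 4 is a standard device; see for instance [5]. No result from these papers is used in our proofs.

## 2. Two lemmas on digraphs

Digraphs have no loops but may contain both arcs $u\to v$ and $v\to u$. Their paths and cycles are directed. For vertex sets $A,B$, not necessarily disjoint, $e(A,B)$ is the number of arcs from $A$ to $B$.

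**Lemma 3.** *Let $0<\varepsilon<1$ and $n\ge C_0\varepsilon^{-6}$, where $C_0$ is a large absolute constant. Let $D$ be an $n$-vertex digraph with all in- and out-degrees at least $d$. If $e(A,B)\ge\varepsilon n^2$ whenever $|A|,|B|\ge d$, then $D$ is Hamiltonian.*

*Proof.* Let $W$ be a set containing all but at most $\sqrt n$ vertices, and let $v\mapsto v'$ be a permutation of $W$. Call a pair $(v,v')$ a *gap* if it is not an arc.

For any vertices $x,y$, the sets $\{a\in W:x\to a'\}$ and $\{b':b\in W,\ b\to y\}$ can each be enlarged to size at least $d$ by adding at most $\sqrt n$ vertices. So at least $\varepsilon n^2-2n^{3/2}\ge\varepsilon n^2/2$ arcs go from the first set to the second. In other words, at least $\varepsilon n^2/2$ pairs $(a,b)\in W^2$ satisfy
$$x\to a',\qquad a\to b',\qquad b\to y. \tag{1}$$

*Step 1: every such $W$ can be partitioned into at most $20/\varepsilon$ cycles of $D$.* Put $\ell=\varepsilon n/20$. Among the permutations of $W$ whose cycles all have length at least $\ell$, take one with the fewest gaps.

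Suppose that it has a gap $(x,y)$. Choose $(a,b)$ satisfying (1) such that $x,a,b$ are distinct and no two of them are at distance less than $\ell$ on a cycle of the permutation. This is possible, since the restriction excludes at most $3(2\ell+1)n<\varepsilon n^2/2$ pairs. Replace $(x,y),(a,a'),(b,b')$ by the three arcs in (1). The new permutation has fewer gaps. Its cycles still have length at least $\ell$, because the three deletions create segments of at least $\ell$ vertices each. This contradiction shows that there is no gap.

*Step 2: a short path with spare pieces.* By Step 1, fix a permutation $v\mapsto v'$ of all the vertices with no gaps. Put $r=\lceil n^{1/3}\rceil$ and choose vertices $a_1,b_1,\dots,a_r,b_r$ independently and uniformly. The $4r$ vertices $a_i,a_i',b_i,b_i'$ are distinct with probability $1-O(r^2/n)$. By Chernoff's inequality, with probability at least $1-n^2e^{-\varepsilon r/16}$,
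$$\text{for all }x,y,\text{ at least }\varepsilon r/4\text{ of the pairs }(a_i,b_i)\text{ satisfy (1).} \tag{2}$$
Fix a choice with both properties.

Join the arcs $a_1a_1',\,b_1b_1',\dots,a_ra_r',\,b_rb_r'$, in this order, into a path $P$ on at most $8r\le\sqrt n$ vertices. To join $u$ to $w$, use an arc from $N^+(u)$ to $N^-(w)$ that avoids all vertices already chosen. There are at least $\varepsilon n^2$ candidates, and at most $16rn<\varepsilon n^2$ are excluded. Let $P_i$ be the subpath $a_ia_i'\dots b_ib_i'$ of $P$.

*Step 3: filling the gaps.* Apply Step 1 to the vertices outside $P$ and open each cycle into a path. Place these paths and $P$ around a circle. This cyclic ordering of all the vertices has at most $20/\varepsilon+1<\varepsilon r/4$ gaps.

While there is a gap $(x,y)$, use (2) to choose an unused index $i$ for which $(a_i,b_i)$ satisfies (1). Remove the interior $a_i'\dots b_i$ of $P_i$ and insert it between $x$ and $y$. By (1), this removes one gap and creates none. It leaves every other unused $P_j$ intact. We end with a Hamilton cycle. ∎

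**Lemma 4.** *Let $n$ be large, and let $D$ be an $n$-vertex digraph with two vertex partitions $X_0\cup X_1$ and $Y_0\cup Y_1$, where $|X_0|=|Y_0|$ and $X_0\ne Y_0$. Suppose that, for $i=0,1$:*

- *every vertex of $X_i$ has at least $n/10$ out-neighbours in $Y_i$;*
- *every vertex of $Y_i$ has at least $n/10$ in-neighbours in $X_i$;*
- *at most $n^2/200$ pairs in $X_i\times Y_i$ are not arcs.*

*Then $D$ is Hamiltonian.*

*Proof.* There is a cyclic ordering of the vertices in which, for $i=0,1$, every vertex of $X_i$ is followed by a vertex of $Y_i$. Indeed, $X_0\cap Y_1$ and $X_1\cap Y_0$ have the same positive size. Alternate their vertices around a circle, and then, for each $i$, insert all of $X_i\cap Y_i$ directly after some vertex of $X_i$.

Cut the ordering after every vertex of $X_0$. The last vertices of the resulting segments form $X_0$, and their first vertices form $Y_0$. Define a digraph on the segments by putting $Q\to Q'$ if $Q\ne Q'$ and the last vertex of $Q$ sends an arc to the first vertex of $Q'$.

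All in- and out-degrees of this digraph are at least $d=n/10-1$. From any set of at least $d$ segments to any such set there are at least $d^2-n^2/200-n\ge n^2/300$ arcs. By Lemma 3, we can reorder the segments so that every vertex of $X_0$ sends an arc to its successor. Every vertex of $X_i$ is still followed by a vertex of $Y_i$.

Now do the same with $X_1$ and $Y_1$. This does not change the successors of the vertices of $X_0$, so it produces a Hamilton cycle. ∎

## 3. Proof of Theorem 2: finding the partition

Let $\mathbf G$ be as in Theorem 2 and put $k=\mu n$, so that $\delta(\mathbf G)\ge n/2-k$. All constants implicit in $O(\cdot)$ are absolute. We take $\mu_0$ small enough that each term $O(k)$ below is a small fraction of $n$.

An *assignment* is a bijection $\pi:V\to[n]$, and we say that $v$ *owns* the colour $\pi(v)$. Let $D_\pi$ be the digraph on $V$ with
$$N^+(v)=N_{\pi(v)}(v).$$
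A Hamilton cycle of $D_\pi$ leaves each vertex once, so it uses each colour once. Hence **no $D_\pi$ is Hamiltonian**.

Call a function $f(\pi)$ *smooth* if it changes by at most $2$ when two vertices exchange colours. For a uniformly random $\pi$, Azuma's inequality, applied by revealing $\pi$ one vertex at a time (see [12]), gives
$$\Pr\big(|f-\mathbb Ef|>k\big)\le 2e^{-k^2/(8n)}=2e^{-\mu^2n/8}.$$
For example, if $0\le g\le1$, then $\sum_v g(v,\pi(v))$ is smooth and has mean $\frac1n\sum_{v,c}g(v,c)$. The in-degree of a vertex $y$ in $D_\pi$ has this form, with mean $\frac1n\sum_c|N_c(y)|\ge n/2-k$. A union bound gives the following.

> **(R)** Given at most $n^2$ smooth functions, there is an assignment $\pi$ such that each of them is within $k$ of its mean, and all in-degrees of $D_\pi$ are at least $n/2-2k$.

**Lemma 5.** *There are a partition $V=V_0\cup V_1$ with $|V_0|,|V_1|\le n/2+3k$, and a type $\tau(c)\in\{0,1\}$ for each colour $c$, such that*
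$$\sum_c e_c(V_{\tau(c)},V_1)\le 37kn^2. \tag{3}$$

*Proof.* For $U\subseteq V$, let
$$A_c(U)=\{v:|N_c(v)\triangle U|\le10k\},\qquad f_U(\pi)=|\{v:v\in A_{\pi(v)}(U)\}|.$$
At most $n^2$ sets $U$ are neighbourhoods in one of the graphs. Apply (R) to their functions $f_U$ to obtain $\pi$.

By Lemma 3 with $\varepsilon=\mu^2$, there are sets $A,B$ of size at least $n/2-2k$ with $e(A,B)<k^2$ in $D_\pi$. So at least $n/2-3k$ vertices $v\in A$ have at most $k$ out-neighbours in $B$. Each of them satisfies
$$|N^+(v)\triangle(V\setminus B)|=|V\setminus B|-|N^+(v)|+2|N^+(v)\cap B|\le5k.$$
Let $V_0$ be the out-neighbourhood of one of them, and put $V_1=V\setminus V_0$. Then $n/2-k\le|V_0|\le n/2+3k$, and $f_{V_0}(\pi)\ge n/2-3k$ by the triangle inequality. Writing $A_c=A_c(V_0)$, the choice of $\pi$ gives
$$\frac1n\sum_c|A_c|=\mathbb Ef_{V_0}\ge n/2-4k. \tag{4}$$

Fix a colour $c$, and put $p=|A_c\cap V_0|$ and $q=|A_c\cap V_1|$. Take $u\in A_c\cap V_0$ and $w\in A_c\cap V_1$. If $uw\in E(G_c)$, then $w\in N_c(u)\setminus V_0$. Otherwise $u\in V_0\setminus N_c(w)$. Hence $pq\le10k(p+q)$, and so $\min(p,q)\le20k$.

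We may therefore choose $\tau(c)$ with $|A_c\setminus V_{\tau(c)}|\le20k$. By (4),
$$\sum_c|V_{\tau(c)}\setminus A_c|\le\sum_c\big(n/2+23k-|A_c|\big)\le27kn.$$
Each vertex of $A_c$ has at most $10k$ neighbours in $V_1$ in colour $c$. Thus $e_c(V_{\tau(c)},V_1)\le10kn+n|V_{\tau(c)}\setminus A_c|$, and summing over $c$ gives (3). ∎

Let $K$ be a large absolute constant, to be fixed in Section 4. If fewer than $Kk$ colours have type $0$, then (3) gives (a) with $(S,T)=(V_0,V_1)$ and $C\ge K+37$. If fewer than $Kk$ colours have type $1$, it gives (b). So we may assume that each type occurs at least $s=\lceil Kk\rceil$ times, and it remains to prove (c).

## 4. Proof of Theorem 2: the parity obstruction

No implicit constant in this section depends on $K$.

Write $\bar e_c(X,Y)=|X||Y|-e_c(X,Y)$. Applying the minimum degree condition to the vertices of $X$ gives
$$\bar e_c(X,Y)\le e_c(X,V\setminus Y)+4kn\qquad\text{whenever }|Y|\le n/2+3k. \tag{5}$$

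### Targets

For $v\in V_i$, put $j(v,c)=i+\tau(c)\bmod2$. Typically, $v$ is joined in colour $c$ to almost all of $V_{j(v,c)}$. Indeed, by (5) and (3),
$$\begin{aligned}\sum_{v,c}|V_{j(v,c)}\setminus N_c(v)|&=\sum_c\big(\bar e_c(V_{\tau(c)},V_0)+\bar e_c(V_1,V_{1-\tau(c)})\big)\\&\le\sum_c\big(2e_c(V_{\tau(c)},V_1)+8kn\big)=O(kn^2).\end{aligned} \tag{6}$$

Call $(v,c)$ *exceptional* if $|N_c(v)\cap V_{j(v,c)}|<n/5$. Each such pair contributes at least $n/4$ to (6), so there are $O(kn)$ of them. Define the *target* $t(v,c)$ to be $1-j(v,c)$ for exceptional pairs and $j(v,c)$ otherwise. Then $|N_c(v)\cap V_{t(v,c)}|\ge n/5$ for every pair, and the bound $O(kn^2)$ in (6) still holds with $t$ in place of $j$.

Every assignment $\pi$ now determines a partition of $V$ into the sets
$$X_i=\{v:t(v,\pi(v))=i\},\qquad i=0,1.$$

### Switches

Fix $s$ disjoint pairs of colours $(c,c')$ with $\tau(c)=0$ and $\tau(c')=1$. Given an assignment, let $u$ and $u'$ be the owners of $c$ and $c'$. Call $(c,c')$ an *$i$-switch* if $u\in V_i$, $u'\in V_{1-i}$, and no pair in $\{u,u'\}\times\{c,c'\}$ is exceptional. In that case $u,u'\in X_i$, and exchanging their colours moves both to $X_{1-i}$. Different switches involve disjoint vertices, so they can be used independently.

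For a random assignment, $u\in V_i$ and $u'\in V_{1-i}$ with probability at least $|V_0||V_1|/n^2\ge1/5$. Let $h_c$ be the number of exceptional pairs with colour $c$. Since $u$ and $u'$ are each uniformly distributed, one of the four pairs is exceptional with probability at most $2(h_c+h_{c'})/n$. As $\sum_ch_c=O(kn)$, the expected number of $i$-switches is at least $s/5-O(k)$.

### Two blocks

We apply (R) to four smooth functions: the numbers of $0$-switches and of $1$-switches, the size $|X_0|$, and $\frac1n\sum_v|V_{t(v,\pi(v))}\setminus N_{\pi(v)}(v)|$. The last two have means $n/2+O(k)$ and $O(k)$. We obtain an assignment $\pi$ such that, for $i=0,1$:

- there are at least $s/5-O(k)$ $i$-switches;
- $|X_i|=n/2+O(k)$;
- only $O(kn)$ pairs in $X_i\times V_i$ are not arcs of $D_\pi$;
- all in-degrees are at least $n/2-2k\ge2n/5$.

Place $y\in V_i$ in $Y_i$ if it has at least $n/5$ in-neighbours in $X_i$. Otherwise it has at least $n/5$ in-neighbours in $X_{1-i}$, and we place it in $Y_{1-i}$. A vertex of the second kind accounts for at least $n/4$ non-arcs in $X_i\times V_i$, so $|Y_i\triangle V_i|=O(k)$. Hence, for $i=0,1$:

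- **(P1)** Every vertex of $X_i$ has at least $n/5-O(k)$ out-neighbours in $Y_i$, and every vertex of $Y_i$ has at least $n/5-O(k)$ in-neighbours in $X_i$.
- **(P2)** Only $O(kn)$ pairs in $X_i\times Y_i$ are not arcs.
- **(P3)** $|X_i|-|Y_i|=O(k)$, and there are at least $s/5-O(k)$ $i$-switches.
- **(P4)** $|X_0\cap Y_1|\ge s/5-O(k)$.

For (P4), note that each $0$-switch provides its own vertex $u'\in X_0\cap V_1$.

From now on $Y_0$ and $Y_1$ are fixed, while $X_0$ and $X_1$ follow the assignment. Changing the colour of a vertex changes only its own out-arcs and its own $X$-class. So (P1)–(P4) remain true, with larger implicit constants, after $O(k)$ exchanges of colours.

Each switch changes $|X_i|-|Y_i|$ by $2$, and by (P3) switches are available in both directions. Thus, for a large enough absolute constant $K$, we have the following.

> **(B)** Start from $\pi$, or from any assignment obtained from $\pi$ by one exchange, and let $i\in\{0,1\}$. By using $O(k)$ switches, none involving a prescribed vertex, we can make $|X_i|-|Y_i|$ equal to $0$ or $1$, according to its parity. Afterwards (P1) and (P2) hold, and $|X_0\cap Y_1|\ge3$.

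If the difference became $0$, Lemma 4 would give a Hamilton cycle. So it always becomes $1$. In particular,
$$|X_0|-|Y_0|\text{ is odd for the assignment }\pi. \tag{7}$$

### Every neighbourhood lies in $Y_0$ or in $Y_1$

Suppose that some $N_c(x)$ meets both $Y_0$ and $Y_1$. Make $x$ the owner of $c$ by at most one exchange. Let $i$ be such that now $x\in X_i$, and choose $y\in N_c(x)\cap Y_{1-i}$. By (B), we can reach $|X_i|=|Y_i|+1$ without changing the colour of $x$.

Now contract the arc $x\to y$. That is, replace $x$ and $y$ by a single vertex which has the in-neighbours and the $Y$-class of $x$, and the out-neighbours and the $X$-class of $y$. This lowers $|X_i|$ by one and leaves $|Y_i|$ unchanged. Properties (P1) and (P2) still hold, and $X_0\cap Y_1$ is still nonempty.

By Lemma 4, the contracted digraph is Hamiltonian. Expanding the new vertex into $x\to y$ gives a transversal Hamilton cycle, a contradiction.

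### Conclusion

Call an edge *crossing* if it joins $Y_0$ to $Y_1$. We have shown that no vertex of any $G_c$ lies in both a crossing and a non-crossing edge.

Suppose that $G_c$ has a crossing edge $uv$ and a non-crossing edge $ww'$. The sets $N_c(u)$ and $N_c(v)$ lie in different parts and consist of ends of crossing edges, while $N_c(w)$ consists of ends of non-crossing edges. So these three sets are pairwise disjoint. This is impossible, since $3(n/2-k)>n$.

Hence in each colour either all edges are crossing or none is. Under $\pi$, each $v\in X_i$ has an out-neighbour in $Y_i$, so it owns a crossing colour exactly when $v\in Y_{1-i}$. The number of crossing colours is therefore $|X_0\triangle Y_0|$, which is odd by (7).

In particular, there is a crossing colour, and its minimum degree forces $|Y_0|,|Y_1|\ge n/2-k$. Thus (c) holds with $(S,T)=(Y_0,Y_1)$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

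Take $\mu$ and $n$ as in Theorem 2, and again put $k=\mu n$. We show that $O(kn^2)=O(\mu n^3)$ edits suffice. Theorem 1 then follows by taking $\mu$ to be a small constant multiple of $\min(\kappa,1)$.

**Cycles.** Apply Theorem 2. By (5), we can make $T$ independent and completely joined to $S$ in $G_c$ with $O(e_c(T,T)+kn)$ edits. Also by (5), we can turn $G_c$ into the union of the cliques on $S$ and $T$ with $O(e_c(S,T)+kn)$ edits. Moving $O(k)$ vertices between the parts to correct their sizes costs another $O(kn)$ edits per graph.

So $O(kn^2)$ edits produce a half-split collection in case (a), the collection $\mathbf H_n^0$ in case (b), and some $\mathbf H_a^b$ with $b$ odd in case (c). In the last two cases, replacing at most two graphs ensures that $a\ge1$ and $b$ is odd. This costs at most $n^2$ further edits.

**Paths.** Add $G_n=K_n$. The enlarged collection has no transversal Hamilton cycle, since deleting the edge of colour $n$ would leave a transversal Hamilton path of $\mathbf G$. Case (c) is impossible, because $K_n$ has both crossing and non-crossing edges. In cases (a) and (b), the edits above turn $(G_1,\dots,G_{n-1})$ into a half-split collection or into $\mathbf H_{n-1}^0$. ∎

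**The linear dependence is optimal.** Let $d$ be the least even integer with $d\ge(\frac12-\mu)n$. Take every $G_c$ to be the same disjoint union of two $d$-regular graphs, on $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices. There is no transversal Hamilton cycle or path.

Each $G_c$ has at most $n^2/4-\mu n^2/2+n$ edges. Every graph in a half-split collection or in $\mathbf H_a^b$ has at least $n^2/4-n$ edges. So at least $(\mu/2-o(1))n^3$ edits are needed.
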